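\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm, array}
\usepackage{fullpage}

\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\gt}{\mathfrak}
\newcommand{\cp}{\mathbb C}
\newcommand{\rl}{\mathbb R}
\newcommand{\qv}{\mathbb H}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Un}{{\rm U}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\ind}{{\rm ind\,}}
\newcommand{\sd}{\leftthreetimes}
\newcommand{\sect}[1]{\par\medskip\begin{center}{\large\bf #1}\end{center}\nopagebreak}

\begin{document}

\begin{center}
{\Large\bf Gelfand pairs without principality and saturation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip2ex

Let $G$ be a connected real Lie group and $K$ a connected compact subgroup.
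One calls $X=G/K$ {\it commutative}, and $(G,K)$ a {\it Gelfand pair}, when the
$G$-invariant differential operators on $X$ commute. Equivalently, the Poisson
algebra $S(\gt g/\gt k)^K$ is commutative \cite{R}. This depends only on the
complexification of $(\gt g,\gt k)$. We therefore take all groups connected and
up to local isomorphism, and replace stabilisers, normalisers and intersections
by their identity components. Actions need not be effective.

By a theorem of Vinberg \cite{Vin}, a commutative space can be written as
$(N\sd L)/K$, where $N$ is at most two-step nilpotent and $L\supset K$ is a
reductive group with compact centre acting orthogonally on $\gt n$. Only spaces
of this form are considered. If $L=K$, the space is of {\it Heisenberg type}.
Factoring out an $L$-invariant subspace of $\gt n'=[\gt n,\gt n]$ is called a
{\it central reduction}; it preserves commutativity.

The non-compact simple factors of $L$ act trivially on $\gt n$, and passing to
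the compact dual of $L$ does not change the complexification of
$(\gt g,\gt k)$. So {\it we assume that $L$ is compact}. The remaining spaces are
the duals with respect to the involutions of $\gt l$ that fix $\gt k$, the centre,
and the simple ideals acting non-trivially on $\gt n$.

The main theorem of Yakimova's paper \cite[Theorem 0.5]{Y} concerns
indecomposable commutative spaces that are maximal, principal and
$\Sp_1$-saturated (these terms are recalled in Section 7). It states that such a
space is reductive, or of Heisenberg type, or belongs to a short list. That list
turns out to be incomplete.

\vskip1ex\noindent
{\bf Theorem 0.1.} {\it The spaces
$$
\frac{((\qv^2{\otimes}\qv^m)\sd(\Sp_2\times\Sp_m))\times\Sp_2}{\Sp_2\times\Sp_m}
\quad(m\ge1),\qquad
\frac{H_8\sd(\SO_8\times\Un_1)}{\Spin_7\times\Un_1}
$$
satisfy all the hypotheses of \cite[Theorem 0.5]{Y} and lie in none of its four
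classes. Every space satisfying these hypotheses is reductive, or of Heisenberg
type, or is contained in Table~1.}

\begin{center}
\begin{tabular}{|c|>{$}c<{$}|>{$}c<{$}|>{$}c<{$}|>{$}c<{$}|}
\multicolumn{5}{c}{Table 1.}\\ \hline
 & L & K & \gt n & \\ \hline
1 & {\rm (S)U}_{2n} & \Sp_n(\times\Un_1) & \cp^{2n}\mbox{ or }\gt h_{2n} & n\ge2\\
2 & \SO_{2n} & \Un_n & \rl^{2n} & n\ge3\\
3 & \SO_7 & G_2 & \rl^7 & \\
4 & \Spin_7 & \Spin_6 & \rl^8 & \\
5 & \SO_8 & \Spin_7 & \rl^8\mbox{ or }\rl^8\oplus\rl^8 & \\
6 & \SO_8\times\Un_1 & \Spin_7\times\Un_1 & \cp^8\mbox{ or }\gt h_8 & \\ \hline
7 & \SO_n\times\SO_n & \SO_n & \rl^n & n\ge5\\
8 & \Un_n\times\SU_n & \Un_n & \cp^n\mbox{ or }\gt h_n & n\ge3\\
9 & \Sp_2\times\Sp_m\times\Sp_2 & \Sp_2\times\Sp_m & \qv^2\otimes\qv^m & m\ge1\\ \hline
\end{tabular}
\end{center}

\noindent
Here $\gt h_n=\cp^n\oplus\rl$ is the Lie algebra of the Heisenberg group $H_n$,
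and $K$ contains the centre of $L$. In rows 7--9 the last factor of $L$ acts
trivially on $\gt n$, and the corresponding factor of $K$ is embedded diagonally.

Our main result drops all the hypotheses and gives a necessary and sufficient
condition. Call a space $\tilde X=(\tilde N\sd\tilde L)/\tilde K$ {\it standard}
if it is a product of spaces from the following classes:

1) spherical homogeneous spaces of compact semisimple groups;

2) the spaces of Table 1;

3) {\it networks} (Definition \ref{net}), with the brackets listed in
Proposition \ref{br};

4) commutative spaces of Heisenberg type.

\noindent
A network is glued from the ten series of representations in Table 3 and six
series of spherical pairs. Every piece carries a number, its defect, and the
total defect must not exceed $2$.

In Section 6 we attach to $\tilde X$ two spaces $\Xi^0\subset\Xi$ of characters of
$\tilde{\gt k}$. They are direct sums over the factors. For a factor of class 2
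or 3 they have dimension at most one and are given in Remark \ref{xi}.

\vskip1ex\noindent
{\bf Theorem 0.2.} {\it A homogeneous space with compact $L$ is commutative if
and only if it is a central reduction of a space $(\tilde N\sd L)/K$, where
$(\tilde N\sd\tilde L)/\tilde K$ is standard,
$$\tilde L'\subset L\subset\tilde L,\qquad \tilde K'\subset K\subset\tilde K\cap L,$$
and the following linear condition holds:}
$$
\mbox{\it every $\psi\in\Xi$ vanishing on $\gt k$ lies in $\Xi^0$ and vanishes on
the centre of $\gt l$.}\eqno({\rm Z})
$$

As in \cite[Theorem 0.5]{Y}, classes 1 and 4 are taken as given. The first is
classified in \cite{kr,br,m}; for the second see \cite{Vin,Y,Y2}.

The closest earlier work is Yakimova's dissertation \cite{Y2}, presented also in
\cite[Chapter 15]{W}. Its fourth chapter removes principality and
$\Sp_1$-saturation, starting from the principal saturated classification.
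Encoding the factors $\Sp_1$ by graphs (see also \cite[Example 6]{Y}) and
treating the centres by first enlarging them are her ideas. The present paper
contributes the corrected list, including the networks that contain the pair
$(\Sp_2\times\Sp_2,\Sp_2)$, and a closed form of the answer. The proof uses the
commutativity criteria of \cite{Y} but none of its lists of commutative spaces.
All references to \cite{Y} are to the arXiv text; I have not been able to compare
Table 1 with the tables in the journal version or in \cite{Y2,W}.

\vskip1ex\noindent
We use the following notation.

$F'$ and $Z(F)$ are the commutator group and the connected centre of $F$.

$F_*(V)$ is the generic stabiliser of $F$ in $V$. Every stabiliser contains a
conjugate of it, and $F_*(V\oplus W)=(F_*(V))_*(W)$.

$b(F)=(\dim F+{\rm rk}\,F)/2$ is the dimension of a Borel subgroup of $F(\cp)$.

$\qv^a\otimes\qv^b$ is taken over $\qv$, and $Q_n$ is the $\Sp_n$-module of
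traceless Hermitian quaternionic matrices; thus $Q_2=\rl^5$.

A simple factor of $L$ is a {\it node} if it is $\Sp_1$, and {\it large}
otherwise. Given an $L$-module $V$, a simple factor is {\it active} if it acts
non-trivially. Join two active factors if they both act non-trivially on some
irreducible summand. For a connected {\it component} $C$ of this graph, $V_C$ is
the sum of the irreducible summands on which some member of $C$ acts
non-trivially. Thus $V=V^{L'}\oplus\bigoplus V_C$.

\sect{1. Criteria and known classifications}

Suppose a compact group $H$ acts on $Y=L/K$. Let $c_H(Y)$ be the codimension of a
generic orbit of a Borel subgroup of $H(\cp)$ in $Y(\cp)$. We call $Y$
{\it $H$-spherical} if $c_H(Y)=0$; then $\dim Y\le b(H)$. This is equivalent to the
generic $H$-orbits in $T^*Y$ being coisotropic, and for $H=L$ to the commutativity
of $Y$. Likewise, a unitary $H$-module is spherical if and only if its generic
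$H$-orbits are coisotropic. For these facts see \cite{Vin}.

\begin{prop}\label{crit}
Put $S=L_*(\gt n)$ and $M=K_*(\gt l/\gt k)$. The space $(N\sd L)/K$ is commutative
if and only if

{\rm (A)} $L/K$ is $S$-spherical, and\quad {\rm (B)} $(N\sd M)/M$ is commutative.
\end{prop}

\begin{proof}
By \cite[Theorem 1 and Remark 1]{Y}, commutativity means that $S$ is transitive on
$L/K$, that $S/K_*(\gt n)$ is commutative, and that (B) holds. It remains to see
that (A) implies transitivity. Under (A) the group $S(\cp)$ has an open orbit,
which meets the Zariski dense subset $L/K$. So $S$ has an orbit in $L/K$ that is
open and closed.
\end{proof}

\begin{lm}\label{normal}
Let a compact group $\tilde H$ act in a Hamiltonian way on a connected symplectic
manifold with coisotropic generic orbits, and let
$\tilde H'\subset H\subset\tilde H$. The generic $H$-orbits are coisotropic if and
only if $\tilde{\gt h}=\gt h+\tilde{\gt h}_x$ for generic $x$.
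\end{lm}

\begin{proof}
The equality says that the generic orbits of the two groups coincide, so it is
sufficient. The Hamiltonian of a central element of $\tilde{\gt h}$ is constant on
$Hx$. If $Hx$ is coisotropic, the corresponding vector field is therefore tangent
to $Hx$.
\end{proof}

The next lemma is a Poisson form of Carcano's criterion \cite{C}.

\begin{lm}\label{orb}
$(N\sd M)/M$ is commutative if and only if, for a generic coadjoint orbit $O$ of
$N$, the stabiliser $M_O$ has coisotropic generic orbits in $O$.
\end{lm}

\begin{proof}
Restriction to $O$ preserves Poisson brackets. The elements of $S(\gt n)^M$
separate the $M$-orbits in $\gt n^*$, so the connected components of their common
level sets in $O$ are the $M_O$-orbits. Hence they commute on $O$ exactly when
these orbits are generically coisotropic.
\end{proof}

We also need the following fact, see \cite[Proposition 15]{Vin} and
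\cite[Theorem 5 and the remark after it]{Y}.

\begin{lm}\label{sum}
Let $\gt n=\gt w_1\oplus\dots\oplus\gt w_p\oplus\gt n'$ be an $M$-invariant
decomposition, and put $\gt n_i=\gt w_i\oplus[\gt w_i,\gt w_i]$,
$M^i=M_*(\gt n/\gt n_i)$. Then $(N\sd M)/M$ is commutative if and only if
$[\gt w_i,\gt w_j]=0$ for $i\ne j$ and every $(N_i\sd M^i)/M^i$ is commutative.
\end{lm}

{\bf Spherical pairs.} If $L$ is semisimple and $L/K$ is spherical, then the
centraliser of $K$ is a torus, so $N_L(K)$ is self-normalising and has commutator
group $K'$. An indecomposable spherical pair with $L$ semisimple and $K=N_L(K)$
will be called a {\it block}. Blocks with simple $L$ occur in Kr\"amer's list
\cite{kr}. By \cite{br,m}, see also \cite[Table 1]{Av}, the other blocks are those
of Table 2. In (d)--(f) the factor $\Sp_1$ of $K$ is embedded diagonally in all
factors of $L$. In (g) the two factors $\Sp_1$ are diagonal in $\Sp_l\times\Sp_2$
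and in $\Sp_2\times\Sp_m$.

\begin{center}
\begin{tabular}{|c|>{$}c<{$}|>{$}c<{$}|>{$}c<{$}|}
\multicolumn{4}{c}{Table 2.}\\ \hline
 & L & K & \\ \hline
(a) & F\times F & F & F\mbox{ large}\\
(b) & \SO_{n+1}\times\SO_n & \SO_n & n\ge5\\
    & \SU_{n+1}\times\SU_n & \Un_n & n\ge3\\
(c) & \Sp_{m+2}\times\Sp_2 & \Sp_m\times\Sp_2 & m\ge1\\
(d) & \Sp_l\times\Sp_m & \Sp_{l-1}\times\Sp_1\times\Sp_{m-1} & l,m\ge1\\
(e) & \Sp_l\times\SU_n & \Sp_{l-1}\times\Sp_1\times\Un_{n-2} & l\ge1,\ n\ge3\\
(f) & \Sp_l\times\Sp_m\times\Sp_n & \Sp_{l-1}\times\Sp_{m-1}\times\Sp_{n-1}\times\Sp_1 & l,m,n\ge1\\
(g) & \Sp_l\times\Sp_2\times\Sp_m & \Sp_{l-1}\times\Sp_1\times\Sp_1\times\Sp_{m-1} & l,m\ge1\\ \hline
\end{tabular}
\end{center}

If all irreducible representations of a large simple group restrict without
multiplicities to a proper subgroup, then up to automorphism the pair is
$(\SO_n,\SO_{n-1})$ or $(\SU_n,\Un_{n-1})$ \cite{kr0}.

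{\bf Factorisations.} By Onishchik \cite{On}, the decompositions of a simple
compact group as a product of two proper subgroups are, up to automorphism:
$$
\begin{array}{l}
\SU_{2n}=\Sp_n\cdot{\rm (S)U}_{2n-1}\quad(n\ge2);\qquad
\SO_7=G_2\cdot H,\quad H=\SO_6,\ \SO_5,\ \SO_5\times\SO_2;\\[1mm]
\SO_m=\SO_{m-1}\cdot H\quad(m\ge8),
\end{array}
$$
where in the last case $H$ is ${\rm (S)U}_{m/2}$, $\Sp_{m/4}$,
$\Sp_{m/4}\times\Un_1$, $\Sp_{m/4}\times\Sp_1$, $\Spin_7$ ($m=8$) or $\Spin_9$
($m=16$). A subgroup of $\Un_n$ transitive on the projective space is $\SU_n$,
$\Un_n$, $\Sp_{n/2}$ or $\Sp_{n/2}\times\Un_1$.

{\bf Small modules.} For a real module $E$ of a simple group $F$, let $\ind E$ be
the Dynkin index of its complexification. It is normalised by $\ind\gt f=2h(F)$,
where $h$ is the dual Coxeter number. By \cite{AVE}, the non-trivial irreducible
real modules of large classical groups with $\ind E<2h(F)$ are the following, with
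the index in brackets.

$\SU_n$: $\cp^n$ $[2]$; $\rl^6$ for $n=4$ $[2]$; $\Lambda^2\cp^n$ for $n\ge5$ $[2n-4]$.

$\Sp_n$: $\qv^n$ $[2]$; $Q_n$ $[2n-2]$.

$\SO_m$, $m\ge7$: $\rl^m$ $[2]$; the spin modules for $m=7,\dots,12$
$[2,2,4,8,16,16]$.

\sect{2. Large simple factors}

Let $L=L_1\times F$ with $L_1$ simple, and let $V$ be an $L$-module. Write
$$
V=V^{L_1}\oplus V_1,\qquad V_1=\bigoplus E_j\otimes_{\mathbb D_j}W_j,
$$
where the $E_j$ are pairwise non-isomorphic irreducible $L_1$-modules with
commutants $\mathbb D_j=\rl,\cp,\qv$, and the $W_j$ are $F$-modules. Denote by
$S_1$ the projection of $L_*(V)$ to $L_1$. The next lemma refines
\cite[Lemma 5]{Y}; its last part is the index method of \cite{AVE}.

\begin{lm}\label{line}
{\rm 1)} $S_1$ preserves a generic $\mathbb D_j$-line in each $E_j$. If $L_1$ is
large and active, then $S_1\ne L_1$.

{\rm 2)} Every large simple factor of $S_1$ lies in $(L_1)_*(V)$. If no
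$\mathbb D_j$ is $\qv$, this holds for every simple factor. If all $\mathbb D_j$
are $\rl$, then $S_1=(L_1)_*(V)$.

{\rm 3)} If $A\subset(L_1)_*(V)$ is simple, then $\ind V<2h(L_1)$. If moreover $A$
has Dynkin index one in $L_1$, then $\ind V\le2h(L_1)-2h(A)$.
\end{lm}

\begin{proof}
Regard the components of a generic $x\in V$ as maps $x_j:W_j^*\to E_j$. The
projection $S_1$ of $L_x$ commutes with the Hermitian operators $x_jx_j^*$, whose
non-zero eigenvalues are simple. So it preserves the corresponding eigenlines.
This gives 1), since a large group cannot act non-trivially on a line.

Thus $S_1$ acts on $\bigoplus{\rm Im}\,x_j$ through a product of groups ${\rm O}_1$,
$\Un_1$, $\Sp_1$, according to the $\mathbb D_j$. The kernel of this action is
$(L_1)_x$, which gives 2).

The slice representation at a generic point is trivial. Hence, up to trivial
summands, the $A$-module $V$ is a quotient of $\gt l_1/\gt a$. Comparing indices
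gives 3).
\end{proof}

\begin{lm}\label{small}
Suppose $V_1\ne0$ and $A\subset(L_1)_*(V)$. For the following pairs $(L_1,A)$ the
$L_1$-module $V_1$ is as indicated:
$$
\begin{array}{lll}
(\SU_n,\SU_{n-1}),\ n\ge3:\ \cp^n;\quad&(\SO_n,\SO_{n-1}),\ n\ge6:\ \rl^n;\quad&
(\Spin_7,G_2):\ \rl^8;\\
(\Sp_2,\Sp_1):\ \rl^5\mbox{ or }\qv^2;&(\SU_{2n},\Sp_n),\ n\ge2:\ \rl^6,\mbox{ and }n=2.&
\end{array}
$$
\end{lm}

\begin{proof}
Every irreducible summand of $V_1$ has a non-zero $A$-fixed vector. In the first
four cases $\ind V_1\le2$, and the list of small modules gives the answer. In the
last case $\ind V_1\le2n-2$. The module $\cp^{2n}$ has no fixed vector, and
$\ind\Lambda^2\cp^{2n}=4n-4$ for $n\ge3$.
\end{proof}

\begin{prop}\label{large}
Suppose that $K=N_L(K)$ and that $L/K$ is $L_*(V)$-spherical. Let $L_1\not\subset K$
be an active large factor. Then one of the following holds:

{\rm 1)} the block of $L_1$ and the component of $L_1$ together form a row of
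Table 1 (with abelian $\gt n$);

{\rm 2)} the block of $L_1$ is $(\Sp_2\times\Sp_2,\Sp_2)$, its second factor is
inactive, and $V_1$ is the module $\qv^2\otimes\qv^1$ of $L_1$ and a node.
\end{prop}

\begin{proof}
We know that $S_1\ne L_1$. A block of type (b) has dimension equal to that of a
Borel subgroup, so it is not spherical for any proper subgroup. Thus (b) does not
occur. Let $K_1$ be the projection of $K$ to $L_1$.

\smallskip
{\it Case $K_1\ne L_1$.} The space $L_1/K_1$ is $S_1$-spherical. Hence $L_1=S_1K_1$
and $\dim L_1/K_1\le b(S_1)$. We go through Onishchik's list, using Lemmas
\ref{line} and \ref{small}.

Let $L_1=\SU_{2n}$. If $K_1=\Sp_n$, then $V_1=\cp^{2n}$, which is row 1. If
$S_1=\Sp_n$, then $n=2$ and $V_1=\rl^6$. Since $b(\Sp_2)=6$, we get $K_1=\Un_3$,
which is row 2.

Let $L_1=\SO_m$, $m\ge7$, and $S_1=\SO_{m-1}$. Then $V_1=\rl^m$. For $m=7$ we obtain
row 3. For $m=2n$ the dimension inequality reads $\dim K_1\ge n^2$. It leaves
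$\Un_n$ and $\Spin_7$, that is, rows 2 and 5.

Two possibilities remain for $L_1=\SO_7$. If $S_1=G_2$, then $V_1=\rl^8$, and
$b(G_2)=8$ forces $K_1=\Spin_6$. This is row 4. Suppose $K_1=G_2$ and $S_1'=\SO_5$.
All modules of $L_1$ are of real type, so $S_1=(L_1)_*(V)$. This group has no fixed
vector in $\rl^8$, so $V_1$ is a multiple of $\rl^7$ and $S_1=\SO_5$. But
$b(\SO_5)<7$.

Finally, let $L_1=\SO_m$, $m\ge8$, and $K_1=\SO_{m-1}$. The large factor $A$ of $S_1$
has no fixed vector in $\rl^m$. So $V_1$ is a sum of spin modules and $m$ is $8$,
$10$ or $12$. For $m=10$ we have $A=\SU_5$ and $\ind V_1\le6$. For $m=12$ we have
$A=\SU_6$ or $\Sp_3$, and $\ind V_1\le12$. Both are impossible. For $m=8$ all
modules are of real type. If both half-spin modules occur, then $S_1\subset G_2$ is
not transitive on the sphere $L_1/K_1$. Hence $V_1$ consists of $k$ copies of one
of them, $S_1=\Spin_{8-k}$, and $b(S_1)\ge7$ gives $k\le2$. By triality we obtain
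rows 5 and 6.

None of the pairs $(L_1,K_1)$ found is a projection of a block (a) or (c)--(g), so
the block is $(L_1,K_1)$ itself. In each case the centraliser of $L_1$ in
$\SO(V_1)$ is at most a circle, so $L_1$ is the only member of its component.

\smallskip
{\it Case $K_1=L_1$.} The block is (a), or it is (c) with $L_1=\Sp_2$. In the latter
case $\Sp_{m+2}/(\Sp_m\times S_1)$ would be spherical, contrary to \cite{kr}. So the
block is $(L_1\times L_2,L_1)$. By the Peter--Weyl theorem, restriction from $L_1$ to
$S_1$ is multiplicity free. Thus $(L_1,S_1)$ is $(\SO_n,\SO_{n-1})$ or
$(\SU_n,\Un_{n-1})$. In both cases $\dim L_1=b(S_1)+b(L_2)$, so $L_*(V)$ projects
onto $L_2$, and $L_2$ is inactive.

If $L_1\ne\SO_5$, Lemmas \ref{line} and \ref{small} give $V_1=\rl^n$ or $\cp^n$; note
that $\SU_3$ has no modules of quaternionic type. The centre of $L$ must act
non-trivially on $\cp^n$, since otherwise $S_1=\SU_{n-1}$. These are rows 7 and 8.

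Let $L_1=\Sp_2$ and $S_1=\Sp_1\times\Sp_1$. On an $S_1$-invariant line one of the two
factors acts trivially. Applying Lemma \ref{small} to each $E_j$, we find that
$E_j$ is $\rl^5$ or $\qv^2$. Now $S_1$ preserves only one line in $\rl^5$ and two
lines in $\qv^2$, and each of these lines determines $S_1$. The lines of Lemma
\ref{line} in different $E_j$ are independent. Hence either $V_1=\rl^5$, which is
row 7, or $V_1=\qv^2\otimes W$.

Put $J=F_*(V^{L_1})$ and $m=\dim_{\qv}W$. If $m=1$, then $J$ acts on $W$ as $\Sp_1$,
and we are in case 2). Let $m\ge2$. For orthonormal $w_1,w_2\in W$ consider
$x=2e_1\otimes w_1+e_2\otimes w_2$. The projection of $(L_1\times J)_x$ to $L_1$
contains a conjugate of $S_1$ and preserves the lines of $e_1$ and $e_2$. So for any
imaginary quaternion $q$ there are elements of $\gt j$ sending $(w_1,w_2)$ to
$(w_1q,\pm w_2q)$. Taking $w_{1,2}=(u\pm v)/\sqrt2$ with $u,v$ orthonormal, we see
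that $\gt ju$ contains $uq$ and $vq$. Thus $J$ is transitive on the unit sphere and
acts on $W$ as $\Sp_m$.

Consequently $\Sp_m$ is a factor of $L$, and by Lemma \ref{line} it acts trivially
on $V^{L_1}$. Suppose $\Sp_m\not\subset K$. By what has been proved, $m=2$ and this
factor lies in a second block $(\Sp_2\times\Sp_2,\Sp_2)$. The product of the two
blocks has dimension $20$, whereas $L_*(V)$ acts on it through
$\Sp_2\times\Sp_2\times\Sp_1\times\Sp_1$, for which $b=16$. So $\Sp_m\subset K$, and
we have row 9.
\end{proof}

\begin{ex}\label{rows}
In row 9 the singular value decomposition shows that $(\Sp_2\times\Sp_m)_*(\gt n)$
projects onto $\Sp_1\times\Sp_1\subset\Sp_2$. As an $S$-space, $L/K$ is therefore
$(\SO_5\times\SO_4)/\SO_4$, which is spherical. Since $\gt n$ is abelian, the space
is commutative. It is a contraction of the block (c). The proof of
\cite[Theorem 4]{Y} misses it because here $S_1$ is semisimple and larger than
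$(L_1)_*(V)$.

In rows 1--8 the $S$-space $L/K$ is, up to an additional circle, one of
$\SU_{2n-1}/\Sp_{n-1}$, $\SO_{2n-1}/\Un_{n-1}$, $\SU_4/\SU_3$, $G_2/\SU_3$,
$\SO_7/G_2$, $(\SO_n\times\SO_{n-1})/\SO_{n-1}$, $(\SU_n\times\Un_{n-1})/\Un_{n-1}$.
So (A) holds throughout Table 1. On the other hand, the space
$(\rl^8\sd\SO_8)/(\Sp_2\times\SU_2)$ of \cite[Table 2b]{Y} is not commutative, since
$\dim L/K=15>b(\SO_7)$.
\end{ex}

\sect{3. Normal subgroups $\Sp_1$}

Let $W$ be a quaternionic module of a compact group $H$, and let $\Sp_1$ act on it
by right multiplication. Put $\delta(H,W)=0$, $1$ or $2$ according as the projection
of $(H\times\Sp_1)_*(W)$ to $\Sp_1$ is the whole group, a circle, or trivial. This
projection describes how the stabiliser in $H$ of a generic line acts on that line.
Passing to a subgroup of $H$ does not decrease $\delta$. Moreover,
\begin{equation}\label{del}
\begin{array}{c}
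\delta(H,W_1\oplus W_2)\ge\min\{2,\ \delta(H,W_1)+\delta(H,W_2)\},\\[1mm]
\delta(\Sp_n,k\qv^n)=\min\{2,\ k-1\}.
\end{array}
\end{equation}
For the inequality, multiply the second component of a generic vector by a generic
unit quaternion, and note that two distinct circles in $\Sp_1$ have finite
intersection. The equality holds because a $k$-tuple of vectors is determined up to
$\Sp_n$ by its Gram matrix, whose entries are conjugated by $\Sp_1$.

\begin{lm}\label{irr}
{\rm 1)} For a complex $H$-module $E\ne0$ we have $\delta(H,E\otimes_\cp\qv)\ge1$. If
equality holds, then $H$ is transitive on the projective space of $E$.

{\rm 2)} Let $W$ be irreducible and $\delta(H,W)\le1$. Then either $H$ acts as
$\Sp(W)$, or $W=\cp^n\otimes_\cp\qv$ and $H$ acts as $\Un_n$, $\SU_n$ $(n\ge3)$ or
$\Sp_{n/2}\times\Un_1$. Only in the first case is $\delta=0$.
\end{lm}

\begin{proof}
1) The module is ${\rm Hom}(\cp^2,E)$, and the projection of the stabiliser of $x$
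commutes with $x^*x$. So $\delta\ge1$. Suppose $\delta=1$ and $\dim E\ge2$. Take
$x=(2e_1,e_2)$, where $e_{1,2}=(u\pm v)/\sqrt2$ and $u,v$ are orthonormal. Its
stabiliser projects onto the diagonal circle. Hence some $\xi\in\gt h$ satisfies
$\xi e_1=ie_1$ and $\xi e_2=-ie_2$, so that $\xi u=iv$. This proves transitivity.

2) If $W$ is reducible over $\cp$, then $W=E\otimes_\cp\qv$ with $E$ irreducible and
not symplectic, and 1) applies. Otherwise $W$ is an irreducible complex symplectic
module, and we may assume that $H$ is semisimple. Let $\mu:W\to\gt h(\cp)$ be the
quadratic moment map, and put $f=(\mu,\mu)$, using the Killing form.

Identify $W\otimes_\rl\cp$ with ${\rm Hom}(\cp^2,W)$. For a real point $x$, the binary
quartic $f\circ x$ is fixed by a circle in $\Sp_1$, so it is a square. By density,
the restriction of $f$ to every plane is a square. By Bertini's theorem, $f$ is the
square of a quadratic form. This form is $H$-invariant, hence zero.

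Let $\lambda$ be the highest weight of $W$. If $2\lambda$ is not a root, then
$\mu(v_\lambda+v_{-\lambda})$ is a non-zero multiple of $\lambda$, and $f\ne0$. So
$2\lambda$ is a root. This happens only for the defining module of $\Sp_n$.
\end{proof}

An {\it arm} at a factor $\Sp_n$, $n\ge2$, is either the module $Q_n$ or the module
$\qv^n\otimes\qv^k$ with a new factor $\Sp_k$. The arm is {\it short} if $k=1$. The
representations in Table 3 are called {\it links}. The factors of the group of a
link that are isomorphic to $\Sp_1$ are its {\it ends}. In links 7 and 8 the circle
acts only on the second summand.

\begin{center}
\begin{tabular}{|c|l|l|l|c|}
\multicolumn{5}{c}{Table 3.}\\ \hline
 & group (without arms) & module & & defect\\ \hline
1 & $\Sp_1\times\Sp_n$ & $\qv^1{\otimes}\qv^n$ & $n\ge1$ & 0\\
2 & $\Sp_1\times\Sp_n$ & $\qv^1{\otimes}\qv^n\oplus$ arm at $\Sp_n$ & $n\ge2$ & 0\\ \hline
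3 & $\Sp_1$ & $\rl^3$ & & 1\\
4 & $\Sp_1\times{\rm (S)U}_n$ & $\cp^2{\otimes}\cp^n$ & $n\ge3$ for $\SU_n$ & 1\\
5 & $\Sp_1\times{\rm (S)U}_4$ & $\cp^2{\otimes}\cp^4\oplus\rl^6$ & & 1\\
6 & $\Sp_1\times\Sp_n\times\Un_1$ & $\cp^2{\otimes}\cp^{2n}$ & $n\ge2$ & 1\\
7 & $\Sp_1\times\Sp_n\times\Un_1$ & $\qv^1{\otimes}\qv^n\oplus\cp^{2n}$ & $n\ge2$ & 1\\
8 & $\Sp_1\times\Sp_2\times\Un_1$ & $\qv^1{\otimes}\qv^2\oplus\rl^5{\otimes}\rl^2$ & & 1\\
9 & $\Sp_1\times\Sp_n$ & $\qv^1{\otimes}\qv^n\oplus$ two arms at $\Sp_n$ & $n=2$ or both short & 1\\
10 & $\Sp_1\times\Sp_n\times\Sp_2$ & $\qv^1{\otimes}\qv^n\oplus\qv^n{\otimes}\qv^2\oplus$ arm at $\Sp_2$ & $n\ge2$ & 1\\ \hline
\end{tabular}
\end{center}

\begin{lm}\label{ends}
Up to conjugation, the generic stabiliser of a link projects to the product of its
ends as the diagonal $\Sp_1$ if the defect is $0$, and as a diagonal circle if the
defect is $1$.
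\end{lm}

\begin{proof}
A generic vector of an arm reduces $\Sp_n$ to $\Sp_1^s\times\Sp_{n-s}$, where
$s=\min(n,k)$, and $s=n$ for $Q_n$. A short arm identifies its end with the first of
these factors. This settles links 1 and 2, and reduces link 10 to link 9 with short
arms. Link 3 is clear, and link 4 follows from the singular value decomposition.

In link 5 the summand $\rl^6$ reduces $\SU_4$ to $\Sp_2$. Links 5 and 6 then become
two copies of $\qv^1\otimes\qv^n$. The circle rotates their real Gram matrix and so
drops out, and (\ref{del}) applies. In link 7 the second summand reduces $\Sp_n$ to
$\Un_1\times\Sp_{n-1}$.

In link 9 with short arms we have three vectors of $\qv^n$. Their scalar products
identify the ends, and the cyclic product of these is a generic quaternion, whose
centraliser is a circle. In link 8, and in link 9 with $n=2$, the group $\Sp_2$ is
reduced to the stabiliser of three generic vectors of $\rl^5$. This is a circle
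without fixed vectors in $\qv^2$.
\end{proof}

\begin{df}
Take finitely many links and divide the set of all their ends into classes. In the
product of their groups, replace the ends of each class by their diagonal, a node.
We obtain a group acting on the direct sum of the modules. Let $\Gamma$ be the graph
whose vertices are the links and the nodes, with one edge for each end. If $\Gamma$
is connected, the representation is called a {\it diagram}. Its {\it defect} is the
first Betti number of $\Gamma$ plus the sum of the defects of the links.
\end{df}

\begin{prop}\label{diag}
Let $C$ be a component of an $L$-module and let $F$ be the image of $L$ in
${\rm GL}(V_C)$. Up to conjugation, the projection of $F_*(V_C)$ to the product of the
nodes of $C$ is the diagonal $\Sp_1$ if $(F,V_C)$ is a diagram of defect $0$, and a
diagonal circle if it is a diagram of defect $1$. In all other cases it is trivial.
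\end{prop}

\begin{proof}
Decompose $V_C$ into irreducible summands. Group them into the smallest {\it pieces}
such that each large factor acts in one piece only. Enlarge the group by giving
every summand its own copy of each node acting on it and of the image of the
centre. Suppose that the generic stabiliser of a piece projects non-trivially to such
a copy $A\cong\Sp_1$. In Steps 1--3 we show that the piece is a link. Let $V_0$ be
the summand on which $A$ acts, and $U$ the sum of the other summands of the piece.

\smallskip
{\it Step 1.} By Lemma \ref{line}, a circle of $A$ preserves a generic line in the
irreducible $A$-module $E$ occurring in $V_0$. If $E\ne\qv$, the circle acts trivially
on this line; for quaternionic $E$ this is Lemma \ref{irr}. So $E$ has infinite
generic stabiliser, and $E=\rl^3$. Lemma \ref{line} then gives $V_0=\rl^3$. If
$E=\qv$, Lemma \ref{irr} shows that $V_0$ is one of the links 1, 4, 6.

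If no large factor acts on $V_0$, then $U=0$. Otherwise exactly one large factor
$L_1$ acts on $V_0$. We may assume $U\ne0$. Then $L_1$ acts non-trivially on $U$, and
the projection $H$ to $L_1$ of the generic stabiliser of $U$ is a proper subgroup.

\smallskip
{\it Step 2.} Let $V_0=\cp^2\otimes E$ be link 4 or 6. By Lemma \ref{irr}, $H$ is
transitive on the projective space of $E$. Hence $(L_1,H)=(\SU_{2k},\Sp_k)$, and Lemma
\ref{small} gives link 5.

\smallskip
{\it Step 3.} Let $V_0=\qv^1\otimes\qv^n$ and $L_1=\Sp_n$, $n\ge2$. Then
$\delta(H,\qv^n)\le1$. By (\ref{del}), the $H$-module $\qv^n$ contains neither a direct
sum of two modules with $\delta\ge1$ nor a direct sum of three isomorphic modules. In
particular, $H$ is not abelian.

Let $E\ne\qv^n$ be a non-trivial irreducible $L_1$-submodule of $U$. As in Step 1,
$H$ fixes a generic vector of $E$. So $\ind E<2h(L_1)$ and $E=Q_n$. Thus
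$$U=U^{L_1}\oplus aQ_n\oplus\qv^n\otimes W.$$
Let $J$ be the generic stabiliser of $U^{L_1}$ in the product of the factors other
than $A$ and $L_1$. Decompose $W=W_1\oplus\dots\oplus W_r$ into irreducible
$J$-modules. A generic vector yields $a+r$ Hermitian operators on $\qv^n$ commuting
with $H$, namely its components in $Q_n$ and the operators $x_jx_j^*$. They have $n$
and $\min(n,\dim W_j+1)$ eigenvalues respectively, and they are in general relative
position. Choose for each of them an eigenline $\ell_i$ with non-zero eigenvalue. The
$\ell_i$ are pairwise non-orthogonal, so they are isomorphic $H$-modules.

{\it Suppose $a+r\ge3$.} For $n\ge3$ we get three independent isomorphic lines. For
$n=2$ the group $H$ fixes three generic vectors of $\rl^5$ and is abelian. Both are
impossible.

{\it Suppose $a+r=1$.} If $a=1$, we have an arm. If $\dim W=1$, then $J$ acts on $W$
through $\Sp_1$ or a circle, and we have a short arm or link 7. If $\dim W\ge2$, then
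$x_1$ identifies two eigenlines with generic lines of $W$. Hence $\delta(J,W)=0$, and
$J$ acts as $\Sp(W)$. This is then a large factor, which acts trivially on $U^{L_1}$
by Lemma \ref{line}. So $U$ is an arm. An arm gives link 2.

{\it Suppose $a+r=2$.} The projections of $\ell_2$ to the eigenspaces of the first
operator are isomorphic $H$-modules. So this operator has only two eigenvalues, and
so does the second. This means that
\begin{equation}\label{two}
n=2,\qquad\mbox{or}\qquad r=2\ \mbox{ and }\ \dim W_1=\dim W_2=1.
\end{equation}
By (\ref{del}), $\delta(H,\qv^n)=1$ and $H$ acts on each $\ell_i$ as $\Sp_1$. Hence $J$
acts on each $W_j$ as $\Sp(W_j)$.

If $r=2$, the modules $W_1$ and $W_2$ are not isomorphic. Otherwise the stabiliser of
$(e\otimes w,\,e'\otimes w)$, with $e,e'$ generic, would act on $e\qv\oplus e'\qv$
through a circle, and its projection could not contain a conjugate of $H$. So $J$
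acts on $W$ as $\prod\Sp(W_j)$. If the $W_j$ are stable under the whole group, they
give arms as before. We obtain link 9, or link 8 when $a=2$ and a circle acts on
$2Q_2$.

Otherwise $W=W_1\oplus W_2$ is irreducible under the whole group. Since
$\delta(J,W)=0$, Lemma \ref{irr} shows that a factor $\Sp_k$ acts on $W=\qv^k$. The
projection of $J$ to it is $\Sp(W_1)\times\Sp(W_2)$. Apply the preceding analysis to
$\Sp_k$ and $U^{L_1}$ in place of $L_1$ and $U$. The value $\delta=0$ occurred there
only for an arm, so $U^{L_1}$ is an arm at $\Sp_k$. Its stabiliser splits $\qv^k$ into
two summands, so $k=2$ or the arm is short. If $k=2$, we have link 10. If $k>2$, then
$n=2$ by (\ref{two}), and we have link 10 read from its other end.

\smallskip
{\it Step 4.} Suppose $F_*(V_C)$ projects non-trivially to some node. Every piece on
which this node acts is a link. By Lemma \ref{ends}, the projection to the other
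nodes of these links is non-trivial as well. As $C$ is connected, all pieces are
links.

By Lemma \ref{ends}, a generic vector identifies all nodes along a spanning tree of
$\Gamma$. With the enlarged centre, the projection of its stabiliser consists of the
$q\in\Sp_1$ that commute with one quaternion for each remaining edge and lie in one
circle for each link of defect $1$. These quaternions and circles are in general
position, since the vector can be moved by each end separately. So the projection
is $\Sp_1$, a circle or trivial according as the defect is $0$, $1$ or greater.
Finally, if the defect is at most $1$, the centre acts on at most one summand, so
enlarging it has changed nothing.
\end{proof}

\sect{4. Networks}

We now use the following blocks $(L_\beta,K_\beta)$, to which we also assign defects:

defect 1: the block (d) with $l=1$;

defect 2: the blocks (e), (f), (g) with $l=1$, $(\Sp_1,\Un_1)$, and
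$(\Sp_2\times\Sp_2,\Sp_2)$.

\noindent
These include all blocks with $L_\beta\ne K_\beta$ such that $L_\beta$ has a factor
$\Sp_1$.

\begin{df}\label{net}
Take $t\ge1$ of these blocks and $p\ge1$ diagrams. Identify some factors $\Sp_1$ of
the groups $L_\beta$ with nodes of the diagrams. In a block
$(\Sp_2\times\Sp_2,\Sp_2)$, identify the first factor with the group $\Sp_2$ of a link
1 with $n=2$. No factor is used twice. Let $L$ be the product of all the groups, with
identified factors counted once. Let $K$ be the product of the $K_\beta$ and of the
unidentified factors of the diagrams, and let $V$ be the sum of the modules.

Form the graph whose vertices are the blocks and the diagrams and whose edges are
the identifications. The triple $(L,K,V)$ is a {\it network} if this graph is a tree
and the sum of the defects of its vertices is at most $2$.
\end{df}

In the next statement we allow arbitrary components in place of diagrams. Those that
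are not diagrams of defect $0$ or $1$ are given defect $2$.

\begin{prop}\label{glue}
Suppose the graph of Definition \ref{net} is connected. Then $L/K$ is
$L_*(V)$-spherical if and only if $(L,K,V)$ is a network.
\end{prop}

\begin{proof}
We have $L/K=\prod Y_\beta$, where $Y_\beta=L_\beta/K_\beta$. Let $P_\beta$ be the
product of the unidentified factors of $L_\beta$. For the block
$(\Sp_2\times\Sp_2,\Sp_2)$, include in $P_\beta$ also the subgroup $\Sp_1$ of the first
factor that fixes the generic vector of the link. By Proposition \ref{diag}, $L_*(V)$
acts on $L/K$ through $\prod P_\beta\times\prod H_C$. Here $H_C\subset\Sp_1$ and
$b(H_C)=2-d_C$, where $d_C$ is the defect of the component $C$.

Let $d_\beta$ be the defect of a block and $k_\beta\ge1$ the number of its identified
factors. We claim that
\begin{equation}\label{compl}
c_\beta:=c_{P_\beta}(Y_\beta)\ge2k_\beta-2+d_\beta.
\end{equation}
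For $(\Sp_1,\Un_1)$ we have $c_\beta=2$, and for $(\Sp_2\times\Sp_2,\Sp_2)$ we have
$c_\beta\ge10-6-2$. In (d)--(g) we may assume that the first factor is identified.
The sphere $S^{4m-1}$ is not $\Sp_m$-spherical \cite{kr}. So it contributes at least
$1$ to $c_\beta$, and it contributes $3$ if $m=1$ and $\Sp_m$ is identified. This
proves (\ref{compl}) for (d), where $Y_\beta=S^{4m-1}$, and for (f), where
$Y_\beta=S^{4m-1}\times S^{4n-1}$. In (g) we have
$Y_\beta=(\Sp_2\times S^{4m-1})/\Sp_1$, so $c_\beta\ge4+1-3$ or $c_\beta\ge4+3-3$
respectively.

In (e) we have $Y_\beta=\SU_n/\Un_{n-2}$. The group ${\rm SL}_2(\cp)$ acts on the field
of rational invariants of a Borel subgroup of ${\rm SL}_n(\cp)$ and fixes only the
constants. If $c_\beta\le1$, its maximal torus also fixes only the constants. Then
$\SU_n/(\Un_1\times\Un_{n-2})$ would be spherical, contrary to \cite{kr}. This proves
(\ref{compl}).

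Sphericity implies $\sum c_\beta\le\sum(2-d_C)$. The number of edges is
$\sum k_\beta=t+p-1+g$, where $g$ is the first Betti number of the graph. So
(\ref{compl}) gives
$$2g+\sum d_\beta+\sum d_C\le2.$$
Since $\sum d_\beta\ge1$, the triple is a network.

Conversely, a network has one of three shapes.

(i) There is one block, and all diagrams have defect $0$. Then $L_*(V)$ acts through
the whole of $L_\beta$, or $L/K$ is $(\SO_5\times\SO_4)/\SO_4$.

(ii) There is one block (d), and one diagram has defect $1$. Then $L/K$ is the sphere
$S^{4m-1}$ with the action of $\Un_1\times\Sp_m$.

(iii) Two blocks (d) are attached to a common diagram, and all diagrams have defect
$0$. Then $L/K$ is $S^{4m-1}\times S^{4n-1}$ with the action of
$\Sp_1\times\Sp_m\times\Sp_n$, which is the block (f).

All these actions are spherical.
\end{proof}

\begin{ex}
Block (d) and link 3 give the commutative space
$((\rl^3\sd\Sp_1)\times\Sp_m)/(\Sp_1\times\Sp_{m-1})$. If $(F,V)$ is any diagram of
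defect $0$ containing link 1 with $n=2$, then $((V\sd F)\times\Sp_2)/F$ is
commutative.
\end{ex}

\sect{5. The bracket on $\gt n$}

\begin{prop}\label{br}
Let $(L,K,V)$ be a network, or a row of Table 1 with $V$ abelian. Let
$\gt n=V\oplus\gt z$ carry an $L$-invariant, at most two-step nilpotent bracket, where
$\gt z\subset\gt n'$ is a trivial module. Then $(N\sd L)/K$ is commutative exactly in
the following cases:

{\rm 1)} $\gt n$ is abelian;

{\rm 2)} $\gt n$ is the Heisenberg algebra in row 1, 6 or 8;

{\rm 3)} the network contains link 4, 6 or 7, or link 5 with $\Un_4$, and $\gt n$ is
the direct sum of an abelian ideal and the Heisenberg algebra built on the complex
summand of this link;

{\rm 4)} the network contains link 3, $\gt n'=\rl^3$, and the bracket is a linear
combination of the invariant maps $\Lambda^2(\qv^1\otimes\qv^n)\to\rl^3$, taken over
the summands on which the node of this link acts.
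\end{prop}

\begin{proof}
Condition (A) holds by Example \ref{rows} and Proposition \ref{glue}, so only (B) is in
question. By Lemma \ref{sum}, distinct irreducible summands of a complement of
$\gt n'$ must commute. Let $\gt w$ be such a summand. Then $[\gt w,\gt w]$ is a quotient
of $\Lambda^2\gt w$.

The module $\Lambda^2\gt w$ contains one trivial summand if $\gt w$ is of complex type,
and none otherwise. In Table 1 it has no summand in common with $V/\gt w$. For networks
we use
$$
\Lambda^2(\qv^a\otimes\qv^b)=\gt{sp}_a\otimes(\rl\oplus Q_b)\ \oplus\
(\rl\oplus Q_a)\otimes\gt{sp}_b,
$$
the formula $\Lambda^2_\rl E=\gt u(E)\oplus\Lambda^2_\cp E$ for complex $E$, and the
fact that $Q_n$ and $\rl^6$ do not occur in their own exterior squares. Comparison with
Table 3 shows that the only summand of $V$ that can occur in $\Lambda^2\gt w$ is
$\rl^3$. In that case $\gt w=\qv^1\otimes\qv^n$, because a network has at most one link
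of defect $1$. It remains to test Heisenberg brackets on complex summands, and the
brackets in 4). We use Lemmas \ref{orb} and \ref{sum} and the list of spherical modules
\cite{BR,Le}.

\smallskip
In rows 1 and 8, $M$ contains $\Sp_1^n$ and $\Un_1^n$ respectively, and these groups act
spherically. In row 6, $M=\SU_4\times\Un_1$ acts on $\cp^8=\cp^4\oplus(\cp^4)^*$, the
circle acting by scalars. The highest weight vectors in the polynomial algebra are
generated by two linear forms and the pairing. Their weights are $\varpi_1+\chi$,
$\varpi_3+\chi$ and $2\chi$, where $\chi$ is the character of the circle. These are
linearly independent, so the module is spherical. (The two summands are not isomorphic
as real $M$-modules, contrary to the proof of \cite[Lemma 7]{Y}.)

A network with a non-zero bracket has shape (ii), and the graph $\Gamma$ of its diagram
of defect $1$ is a tree. On this diagram $M$ acts as the group of the diagram with the
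identified node $A_0$ replaced by a circle. A second diagram, if present, has defect $0$
and does not affect this circle.

Let $\gt w$ be the complex summand. By Lemma \ref{ends}, the other links transport the
circle to one end of the link of $\gt w$ and leave its other end, if any, intact. In
links 4, 5 and 6 we get the modules $\cp^n\oplus\cp^n$ of ${\rm (S)U}_n\times\Un_1$ and
$\cp^{2n}\oplus\cp^{2n}$ of $\Sp_n(\times\Un_1)\times\Un_1$, where the last circle has
weights $\pm1$. These are spherical, except for link 5 with $\SU_4$, where the
symplectic pairing is invariant. In links 7 and 8 the first summand reduces $\Sp_n$ to
$\Un_1\times\Sp_{n-1}$. Link 7 gives the spherical module
\begin{equation}\label{mod}
\cp\oplus\cp\oplus\cp^{2n-2}\quad\mbox{of}\quad\Un_1\times\Un_1\times\Sp_{n-1}.
\end{equation}
Link 8 gives an action on $\cp^5$ of a group with $b=4$, which is not spherical.

Now let $\gt w=\qv^1\otimes\qv^n$ be as in 4), and let $A$ be the node of link 3. A
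generic coadjoint orbit of $\gt w\oplus\rl^3$ is $\cp^{2n}$, on which its stabiliser in
$A$ acts by scalars. Remove from $\Gamma$ the edge joining $A$ to $\gt w$. If $A_0$ lies
on the side of $A$, the group acting on $\cp^{2n}$ contains $\Sp_1^n$. Otherwise we
obtain the module (\ref{mod}). Both actions are spherical.
\end{proof}

In particular, every standard space is commutative.

\sect{6. The centres}

Let $\tilde X=(\tilde N\sd\tilde L)/\tilde K$ be standard; note that
$Z(\tilde L)\subset\tilde K$. Put
$$
\tilde S=\tilde L_*(\tilde{\gt n}),\qquad
\tilde M=\tilde K_*(\tilde{\gt l}/\tilde{\gt k}),\qquad
R=\tilde M_*(\tilde{\gt n}).
$$
Let $O$ be a generic coadjoint orbit of $\tilde N$, and let $\pi$ be the projection of
$\tilde{\gt l}$ onto its centre. Denote by $\Xi$ the space of Lie algebra homomorphisms
$\tilde{\gt k}\to\rl$ that vanish on $\gt r$. Denote by $\Xi^0\subset\Xi$ the space of
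those that vanish on $\tilde{\gt k}\cap\tilde{\gt l}'$, on $\pi(\tilde{\gt s})$ and on
$\tilde{\gt m}_O$.

\begin{prop}\label{cent}
Let $\tilde L'\subset L\subset\tilde L$ and $\tilde K'\subset K\subset\tilde K\cap L$.
The space $(\tilde N\sd L)/K$ is commutative if and only if {\rm (Z)} holds.
\end{prop}

\begin{proof}
The $K$-module $\gt l/\gt k$ is the sum of $\tilde{\gt l}/\tilde{\gt k}$ and a trivial
module. Hence $M=K\cap\tilde M\supset\tilde M'$. By Lemmas \ref{normal} and \ref{orb},
condition (B) is equivalent to $\tilde{\gt m}_O\subset\gt k+\gt r$.

To treat (A), put $\hat L=L\tilde S$ and $\hat K=\tilde K\cap\hat L$. Then
$$
\hat{\gt k}=(\tilde{\gt k}\cap\tilde{\gt l}')\oplus(\gt z(\gt l)+\pi(\tilde{\gt s})).
$$
Consider the fibration $\hat L/K\to\hat L/L$ with fibre $L/K$. A Borel subgroup of
$\tilde S(\cp)$ is transitive on the complexified base, and the stabiliser is a Borel
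subgroup of $S(\cp)$, where $S=L\cap\tilde S$. So (A) holds if and only if $\hat L/K$ is
$\tilde S$-spherical.

The space $\hat L/K$ is also a principal bundle over $\tilde L/\tilde K$, with the torus
$D=\hat K/K$ as its group. Since $\tilde X$ satisfies (A), the group $\tilde S\times D$
acts on $\hat L/K$ spherically and transitively. The stabiliser of the base point is
$\tilde S\cap\tilde K=\tilde K_*(\tilde{\gt n})$, mapped to $D$ in the natural way. So the
generic stabiliser in the cotangent bundle is $R$. By Lemma \ref{normal}, (A) holds if
and only if $R$ maps onto $D$, that is, $\hat{\gt k}\subset\gt k+\gt r$.

Thus commutativity means that $\hat{\gt k}+\tilde{\gt m}_O\subset\gt k+\gt r$. Since
$\gt k\supset\tilde{\gt k}'$, passing to annihilators gives (Z).
\end{proof}

\begin{rmk}\label{xi}
For a space of class 2 or 3 the centre of $\tilde K$ has dimension at most one. Suppose
it is non-trivial. The stabilisers computed above give the following values.

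We have $\Xi=0$ in row 1, for networks containing block (e) with $n\ge5$, and for
networks containing link 4 with $n\ge3$. In all other cases $\dim\Xi=1$.

We have $\dim\Xi^0=1$ if $\tilde{\gt n}$ is abelian and the space is in row 6 or contains
link 5, 6 or 8, or link 4 with $n=2$. In all other cases $\Xi^0=0$.
\end{rmk}

\sect{7. Conclusion}

\begin{proof}[Proof of Theorem 0.2]
Sufficiency follows from Propositions \ref{br} and \ref{cent}. Let $X=(N\sd L)/K$ be
commutative, and let $V$ denote the $L$-module $\gt n$.

Call a component {\it special} if one of its members is not contained in $K$. Write
$V=V_0\oplus\bigoplus V_C$, the sum being taken over the special components. Let $T_C$ be
the image of $Z(L)$ in ${\rm GL}(V_C)$, and put $\tilde Z=Z(L)\times\prod T_C$. We let the
first factor of $\tilde Z$ act on $V_0$ only and $T_C$ on $V_C$ only, and we embed $Z(L)$
in $\tilde Z$ diagonally. Let $K^+$ be the normaliser in $L'$ of the projection of $K$,
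which is a spherical subgroup. Put
$$\tilde L=L'\times\tilde Z,\qquad\tilde K=K^+\times\tilde Z.$$
Then $\tilde K'=K'$, and $\tilde L/\tilde K$ is a product of blocks. Being a quotient of
$L/K$, it is spherical for $S$, hence also for $\tilde L_*(V)$.

Join each special component to the non-trivial blocks with which it has a common factor.
By Propositions \ref{large} and \ref{glue}, every connected part of this graph that
contains a special component is a row of Table 1 or a network. The remaining non-trivial
blocks act trivially on $V$. All other simple factors lie in $K$ and act only on $V_0$.

Next we split the bracket. Write $\gt n=\bigoplus\gt w_i\oplus\gt n'$ with irreducible
$L$-modules $\gt w_i$. They commute pairwise by Lemma \ref{sum}. If $\gt w_i\subset V_0$,
then $[\gt w_i,\gt w_i]\subset V_0$. If $\gt w_i\subset V_C$, then
$[\gt w_i,\gt w_i]\subset V_C\oplus V^{L'}$, and we claim that $V^{L'}$ may be replaced
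here by $V^L$.

Indeed, $Z(L)$ acts non-trivially on $(\Lambda^2\gt w_i)^{L'}$ only when $\gt w_i$ is a
complex symplectic $L'$-module. This happens only for link 4 with $n=1$ and for the second
summand of link 7. If the resulting character of $Z(L)$ occurred in $V$, then $S$ would
act on $V_C$ through $L'$. By Proposition \ref{glue}, we would still have a network after
deleting the circle $T_C$. But no link in Table 3 is obtained by deleting the circle from
these two. This proves the claim.

Let $\gt n_C$ and $\gt n_0$ be the ideals generated by the $\gt w_i$ lying in $V_C$ and in
$V_0$ respectively. Put $\tilde{\gt n}=\gt n_0\oplus\bigoplus\gt n_C$. Then $\tilde L$ acts
on $\tilde{\gt n}$ by automorphisms, and $\gt n_C$ is the sum of $V_C$ and a trivial
submodule of $\gt n_C'$. The sum map $\tilde{\gt n}\to\gt n$ is a central reduction with
$L$-fixed kernel.

Condition (A) and the conditions of Lemma \ref{sum} are the same for $\gt n$ and
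$\tilde{\gt n}$. So $(\tilde N\sd L)/K$ is commutative. Since $\tilde M\supset M$, the space
$\tilde X=(\tilde N\sd\tilde L)/\tilde K$ is commutative too. It is a product of blocks, of
a space of Heisenberg type with nilpotent algebra $\gt n_0$, and of spaces covered by
Proposition \ref{br}. Thus $\tilde X$ is standard, and (Z) holds by Proposition \ref{cent}.
\end{proof}

We recall the hypotheses of \cite{Y}. A commutative space is {\it maximal} if it is not a
proper central reduction of another one. It is {\it principal} if $Z(L)$ acts locally
effectively on $\gt n$ and is a product of groups each acting on a single irreducible
summand of $\gt n/\gt n'$, and if $Z(K)$ is the product of $Z(L)$ and its intersections
with the simple factors of $L$. It is {\it $\Sp_1$-saturated} if the following hold.

(1) Each normal subgroup $\Sp_1$ of $K$ lies in the product of the active factors or in
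the product of the inactive ones.

(2) An active factor onto which $S$ projects lies in $K$.

(3) If a simple factor acts non-trivially on a summand of $\gt n/\gt n'$ that is
irreducible under the complementary factor, then it acts trivially on the other summands.

\begin{proof}[Proof of Theorem 0.1]
Let $X$ be indecomposable and satisfy these conditions. Maximality gives $N=\tilde N$. By
principality, $L$ and $K$ split along the factors of $\tilde X$, so there is only one
non-trivial factor. The same applies to a non-compact dual of $X$, since an involution
fixing $\gt k$ preserves this splitting. If the factor is a row of Table 1, then $X$ is that
row: $K$ contains $Z(L)$, and in row 2 condition (Z) forces $K=\Un_n$. These rows have no
non-compact duals.

Suppose the factor is a network. By (2), no node of a diagram of defect $0$ is identified.
So in shape (ii) there is no second diagram, the block has an inactive factor, and (1)
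fails. Hence the block is $(\Sp_2\times\Sp_2,\Sp_2)$. Applying (3) to the node of the link
$\qv^1\otimes\qv^2$, we see that there are no other links. This is row 9 with $m=1$.

The spaces displayed in the theorem are commutative by Proposition \ref{br}. They are
visibly indecomposable and principal, and they satisfy (1) and (3). Condition (2) follows
from Lemma \ref{line}. By the proof of Theorem 0.2 and Proposition \ref{br}, a commutative
space with the same $L$, $K$ and $\gt n/\gt n'$ has $\gt n'=0$ in row 9 and
$\dim\gt n'\le1$ in row 6. So they are maximal.

These spaces are neither reductive nor of Heisenberg type, and they differ from the two
series in the third class of \cite[Theorem 0.5]{Y}. In \cite[Table 2b]{Y} all simple
factors are active, and $\gt n$ is abelian unless $L'=\SU_{2n}$. So they do not belong to
the second class either.
\end{proof}

\end{document}
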